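\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Rinf}{\overline{\mathbb{R}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NEO}{\mathsf{NEO}_2[\mathsf{FRec}]}
\newcommand{\ACK}{{+}\mathsf{ACK}}

\title{A Logic-free Algorithmic Meta-Theorem for Treedepth:\\
Single-Exponential Dynamic Programming in Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many problems with a single-exponential dynamic program on tree decompositions can also be solved in time $2^{O(d)}n^{O(1)}$ and polynomial space, given an elimination forest of depth $d$. Such results have been proved by finding an algebraic transform that fits the recurrences at hand, most generally for the logic $\NEO\ACK$ of [Bergougnoux, Chekan and Stamoulis, \textit{SODA 2026}].

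We show that small tables are enough. Take any counting dynamic program that supports the identification of boundary vertices and has tables of size $2^{O(k)}n^{O(1)}$ for $k$ boundary vertices. Using its recurrences as a black box, we compute its answer deterministically in time $2^{O(d)}n^{O(1)}$ and polynomial space. For finite-state programs, space $O(d+\log n)$ suffices.

We then turn to Boolean and min-plus dynamic programs, for problems that are additive over connected components. Such a problem has a program with $2^{O(k)}n^{O(1)}$ states if and only if it has one with $2^{o(k\log k)}$ states, if and only if it is a minimum-cost labeling problem with threshold and modular conditions at the vertices. All these problems are therefore solvable in space $O(d+\log n)$. The decision problems among them are definable in $\NEO$ on incidence graphs, which gives a converse to the logic-based meta-theorem.
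\end{abstract}

\section{Introduction}\label{sec:intro}

Dynamic programming solves a wide range of hard problems in time $2^{O(k)}n^{O(1)}$ on tree decompositions of width $k$. Its tables take about as much space as it takes time, and there is complexity-theoretic evidence that this cannot be avoided~\cite{ACLPT,PW}.

The situation is better for \emph{treedepth}, the least depth of an \emph{elimination forest}. This is a rooted forest on the vertex set in which the endpoints of each edge lie on a root-to-leaf path. Ordinary dynamic programming needs exponential space here too~\cite{CRRS}. However, building on the algebraization method of Lokshtanov and Nederlof~\cite{LN}, algorithms with running time $2^{O(d)}n^{O(1)}$ and polynomial space on forests of depth $d$ were found for counting perfect matchings~\cite{FY}, for \textsc{Dominating Set}~\cite{PW}, for \textsc{Steiner Tree} and its relatives~\cite{HK}, and for \textsc{Hamiltonian Cycle}~\cite{NPSW,Kratsch}. Bergougnoux, Chekan and Stamoulis~\cite{BCS} asked which families of problems admit such algorithms. They showed that all problems expressible in their logic $\NEO\ACK$ do.

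These algorithms have a common shape. They use inclusion-exclusion or a Fourier transform to turn the join of a known dynamic program into a pointwise product. The transform depends on the problem, and an arbitrary join has no evident reason to admit one. This leaves a more basic question.
\begin{quote}
Does the existence of a single-exponential dynamic program already imply an algorithm with running time $2^{O(d)}n^{O(1)}$ and polynomial space?
\end{quote}
We prove that it does, for two general models of dynamic programming.

\paragraph{Dynamic programs.}
A dynamic program assigns a table to a graph with $k$ distinguished vertices, and obtains the table of a glued graph bilinearly from the tables of its two parts. In a \emph{counting program}, the entries are integers or integer polynomials. In a \emph{min-plus program}, they lie in $\Rinf=\mathbb{R}\cup\{\infty\}$ and the operations are minimum and addition. Boolean programs are the min-plus programs with entries in $\{0,\infty\}$. We assume nothing about the meaning of a table index. In particular, it need not consist of one state per vertex.

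Our models, defined in Section~\ref{sec:programs}, ask for somewhat more than the operations of a nice tree decomposition. As in the graph expressions of Bauderon and Courcelle~\cite{BC}, a counting program must be able to identify boundary vertices. A min-plus program must allow a vertex to occur several times in the boundary, and its tables must depend only on the graphs they describe. Programs that combine states vertex by vertex in a commutative monoid have versions that meet these requirements.

\paragraph{Our results.}
A counting program is \emph{single-exponential} if its tables have size $2^{O(k)}n^{O(1)}$ and each single coefficient of its recurrences is computable in that much time and polynomial space. Here $n$ is the number of vertices plus the number of edges.

\begin{theorem}\label{thm:count}
Let $f$ be a graph parameter with a single-exponential counting program. There is a deterministic algorithm that, given a graph $G$ and an elimination forest of $G$ of depth $d$, computes $f(G)$ in time $2^{O(d)}n^{O(1)}$ and space $n^{O(1)}$.
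\end{theorem}

The program is \emph{finite-state} if it does not depend on $n$ and its coefficients are computable in space $O(k)$. Cardinalities can still be tracked by formal variables.

\begin{theorem}\label{thm:log}
Let $f$ be a graph parameter with a finite-state counting program. Given $G$ and an elimination forest of depth $d$, one can compute $f(G)$ deterministically in space $O(d+\log n)$, and hence in time $2^{O(d)}n^{O(1)}$.
\end{theorem}

Both theorems also hold for programs that are correct only modulo a fixed prime. Their proofs use subtraction, which min-plus programs do not have. For these programs we instead determine exactly which additive problems they solve. A parameter $f$ is \emph{additive} if it vanishes on the empty graph and $f(G\sqcup H)=f(G)+f(H)$. Examples are the domination number and the negated size of a maximum cut. So is any property that holds for a graph exactly when it holds for all its components, with $0$ for true and $\infty$ for false.

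\begin{definition}\label{def:local}
A \emph{labeling problem} consists of a finite set $\Lambda$ of labels, a cost in $\Rinf$ for each way of labeling the ends of an edge of each color, and a vertex cost $\alpha\colon\bN^\Lambda\to\Rinf$. We require an integer $p\geq1$ such that $\alpha$ is unchanged when a coordinate that is at least $p$ is increased by $p$. The cost of a labeling of the half-edges of $G$ is the sum of the edge costs and the vertex costs, where $\alpha$ is applied to the vector counting the labels at the vertex. A parameter is \emph{local} if it is the minimum cost in some labeling problem.
\end{definition}

\begin{theorem}\label{thm:minplus}
For an additive graph parameter $f$ with values in $\bZ\cup\{\infty\}$, the following are equivalent.
\begin{enumerate}
\item $f$ has a min-plus program with tables of size $2^{O(k)}n^{O(1)}$.
\item $f$ has a min-plus program with tables of size $2^{o(k\log k)}$, uniformly in $n$.
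\item $f$ has a min-plus program with tables of size $2^{O(k)}$, uniformly in $n$.
\item $f$ is local.
\end{enumerate}
If they hold, then $f(G)$ can be computed deterministically in space $O(d+\log n)$ and time $2^{O(d)}n^{O(1)}$, given an elimination forest of depth $d$.
\end{theorem}

Theorem~\ref{thm:minplus} does not even assume that the program is computable. It also exhibits a gap: any asymptotic saving over $k\log k$ in the exponent of the table size leads all the way down to $O(k)$. This threshold is sharp. Acyclicity has a Boolean program whose states are partitions of the boundary, and it is not local, because part of a long labeled path can be closed into a labeled cycle.

\paragraph{Algorithmic meta-theorems and related logics.}
The logic $\NEO$ is essentially the modal logic that Pilipczuk~\cite{Pil} designed to capture single-exponential dynamic programming, as shown in~\cite{BCS}. Both logics give sufficient conditions for tractability. Theorem~\ref{thm:minplus} shows that, on incidence graphs, they miss no additive property with a single-exponential Boolean program. In the other direction, Theorem~\ref{thm:log} implies the meta-theorem of~\cite{BCS} for every fixed formula. We do not recover its explicit dependence on the formula, and our exponential bases are much larger than those of algorithms for specific problems, such as the base $4$ of Kratsch~\cite{Kratsch}. As in all these works, the elimination forest is part of the input.

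\paragraph{Related techniques.}
The idea that an exponential rank bound forces identities between graphs comes from the theory of connection matrices. Schrijver~\cite{Sch13,Sch15} and Whistler~\cite{Whistler} use it to characterize partition functions among multiplicative complex-valued parameters. Theorem~\ref{thm:count} needs neither multiplicativity nor characteristic zero. Its key identity is proved in the manner of the Dedekind--Artin lemma on characters. Our recursion belongs to the family of halving arguments of~\cite{GS,VSBR}. For Theorem~\ref{thm:minplus} we use extremal rays of tropical cones~\cite{BSS} and Bochert's argument on subgroups of small index~\cite{Bochert}. Rewiring a graph along a large permutation group goes back at least to Schwentick's work on monadic NP~\cite{Schwentick}.

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the proofs, and Sections~\ref{sec:prelim} and~\ref{sec:programs} contain the definitions and examples. Theorems~\ref{thm:count} and~\ref{thm:log} are proved in Sections~\ref{sec:runs}--\ref{sec:eval}, and Theorem~\ref{thm:minplus} in Section~\ref{sec:minplus}. Section~\ref{sec:logic} treats the relation to logic, and Section~\ref{sec:concl} lists open questions.

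\section{Technical Overview}\label{sec:overview}

Consider an elimination tree made of a path of $d$ hubs with many small gadgets below it. A dynamic program multiplies the tables of the gadgets. We can save space by halving the list of gadgets and recomputing entries on demand. But each of the $\log n$ levels then branches over $2^{O(d)}$ states, because the boundary never shrinks. Our plan is to make it shrink.

Write $z_{h,v}$ for ``half-edge $h$ is attached to vertex $v$'', so that a graph is a monomial. For another vertex $\rho$, the identity
\[
z_{h,v}=z_{h,\rho}+(z_{h,v}-z_{h,\rho})
\]
moves $h$ to $\rho$ at the price of an error term. We show that there is a constant $m$ such that $f$ vanishes on every product that contains an error term for each pair among $m$ vertices. Otherwise the program would have to tell apart $m!$ ways of identifying $2m$ boundary vertices. If the table size has a factor $n^{O(1)}$, the same holds for $O(\log n)$ disjoint groups of $m$ vertices.

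We use this to move almost all half-edges to a few \emph{pivots}. A vertex sends its half-edges to one pivot until an error term is chosen, then to the next pivot, and so on. If it runs out of pivots, it becomes one. Terms with too many pivots on a root-to-leaf path vanish. In the other terms, a non-pivot is involved in fewer than $m$ factors, however large its degree. By cutting the list of gadgets where half of the error terms have occurred, we halve the number of hubs that can matter. For a general forest we perform this halving on a depth-first traversal, and a potential function pays for the vertices met on the way down.

\paragraph*{Min-plus programs.}
Here we cut a graph along many wires and reconnect them by a permutation. Small tables force almost all wires into a bounded number of classes, such that even permutations within the classes cannot increase $f$. We apply this to many copies of a graph. Additivity disposes of the parity condition and of the exceptional wires. The classes become the labels, and linear programming duality provides the costs.

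\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$, and logarithms are binary. We fix the ring $R=\bZ[x_1,\dots,x_\ell]$ for a constant $\ell\geq0$. The \emph{length} of an element of $R$ is the maximum of its degree and the bit lengths of its coefficients. Space bounds do not count the read-only input or the write-only output.

\subsection{Graphs}

We fix a finite set of colors, each with a positive arity. A \emph{graph} has finitely many vertices and edges. Each edge has a color and a tuple of endpoints of that arity. Loops and parallel edges are allowed. This covers directed graphs, undirected graphs (oriented arbitrarily), vertex colors, and hypergraphs of bounded rank. A \emph{half-edge} is an edge together with a position in its tuple. The \emph{size} of $G$ is $|V(G)|+|E(G)|$, and $tG$ is the disjoint union of $t$ copies of $G$. A \emph{graph parameter} is an isomorphism-invariant function on graphs.

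\subsection{Elimination forests and tours}

The \emph{depth} of an elimination forest is the largest number of vertices on a root-to-leaf path. Its \emph{tour} is the following word. For a vertex $v$, write $\mathsf{open}(v)$, then one letter for each edge whose deepest endpoint is $v$, then the words of the children of $v$, and then $\mathsf{close}(v)$. Concatenate the words of the roots. If $G$ has size $n$, the tour has $N\leq2n$ letters and is computable in logarithmic space.

For a \emph{position} $i\in\{0,\dots,N\}$, let $S_i$ be the set of vertices opened but not closed by the first $i$ letters. It is empty or forms a path starting at a root. A vertex belongs to $S_i$ for an interval of positions $i$. For $i\leq j$, the set $S_i\cap S_j$ is the smallest of $S_i,\dots,S_j$ and is contained in all of them. If letter $i$ is an edge, its endpoints lie in $S_{i-1}=S_i$.

\subsection{Arithmetic formulas}

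Chiu, Davida and Litow~\cite{CDL} showed that an integer can be converted in logarithmic space from its residues modulo small primes to binary. Together with the method of Ben-Or and Cleve~\cite{BenOr}, this gives the following known fact.

\begin{lemma}\label{lem:formula}
Consider a formula over $R$ with binary sums and products and depth at most $D$, where $D\geq\log n$. Suppose that its leaves and its value have length $n^{O(1)}$, and that the gate or leaf at the end of a given path from the root can be output in space $O(D)$. Then its value can be output in space $O(D)$.
\end{lemma}
\begin{proof}
Let $b=n^{O(1)}$ exceed the length of the value by at least two, and substitute $x_i=2^{b^i}$. The coefficients can be read off the resulting integer, which has $n^{O(1)}$ bits. By~\cite{CDL}, it suffices to compute this integer modulo primes of $O(\log n)$ bits.

We use three registers $A,B,C$ and a recursive procedure that adds $\pm F\cdot B$ to $A$, for a subformula $F$, leaving $B$ and $C$ unchanged. A sum takes two recursive calls. For $F=F_1F_2$, execute
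\[
A\gets A\mp F_1C,\qquad C\gets C+F_2B,\qquad A\gets A\pm F_1C,\qquad C\gets C-F_2B.
\]
The recursion stack needs $O(1)$ bits per level.
\end{proof}

\section{Dynamic Programs}\label{sec:programs}

\subsection{Counting programs}

A \emph{$k$-boundaried graph} is a graph with a sequence of $k$ distinct vertices, its \emph{boundary}. The \emph{atoms} are the empty graph, a single boundary vertex, and a single edge whose endpoints are distinct and form the boundary. A \emph{gluing} of type $(k_1,k_2;k)$ is a partition of $k_1+k_2$ boundary positions together with a sequence of $k$ distinct blocks. It takes the disjoint union of a $k_1$-boundaried and a $k_2$-boundaried graph, identifies the vertices within each block, and makes the chosen blocks the new boundary. An \emph{expression} is a term made of atoms and gluings. Every boundaried graph is built by some expression.

\begin{definition}
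A \emph{counting program} for an $R$-valued parameter $f$ specifies, for every $n$:
\begin{itemize}
\item finite sets $Q_k$ for $k\in\bN$, and a vector in $R^{Q_k}$ for each $k$-boundaried atom,
\item a bilinear map $R^{Q_{k_1}}\times R^{Q_{k_2}}\to R^{Q_k}$ for each gluing of type $(k_1,k_2;k)$, and
\item a linear output form on $R^{Q_0}$.
\end{itemize}
These data assign a \emph{table} to every expression. Whenever an expression builds a graph $G$ of size at most $n$ with empty boundary, the output form must send its table to $f(G)$.
\end{definition}

The coordinates of these vectors and maps are the \emph{constants} of the program. When we bound the complexity of a constant, $k$ is the total number of boundary positions involved. The program is \emph{single-exponential} if, after padding,
\[
Q_k=\{0,1\}^{c(k+L)}\qquad\text{with }L=\lceil\log(n+1)\rceil
\]
for a fixed integer $c\geq1$, and each constant has length $(k+n)^{O(1)}$ and is computable in time $2^{O(k)}n^{O(1)}$ and space $(k+n)^{O(1)}$. It is \emph{finite-state} if it is independent of $n$, the sets $Q_k$ have this form with $L=1$, and each constant has length $k^{O(1)}$ and is computable in space $O(k)$.

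\subsection{Min-plus programs}

A \emph{$k$-ported graph} has $k$ numbered ports, each placed at a vertex. A vertex may carry several ports. A \emph{linking} of two ported graphs is given by disjoint pairs of ports, with one port from each graph, and by a numbering of the unpaired ports. It identifies the two vertices of each pair and deletes the paired ports. It is \emph{proper} if, when the pairs are processed one by one, each of them merges two different vertices.

\begin{definition}
A \emph{min-plus program} for $f$ specifies, for every $n$, finite sets $Q_k$ and a table $T(H)\in\Rinf^{Q_k}$ for each isomorphism type of $k$-ported graphs $H$ of size at most $n$. For each linking there must be constants $c(s,s_1,s_2)\in\Rinf$ such that
\[
T(H)[s]=\min_{s_1,s_2}\bigl(T(H_1)[s_1]+T(H_2)[s_2]+c(s,s_1,s_2)\bigr)
\]
whenever the linking is proper for $H_1,H_2$, yields $H$, and all three graphs have size at most $n$. There must also be constants $c(s)\in\Rinf$ with $f(G)=\min_s(T(G)[s]+c(s))$ for all graphs $G$ of size at most $n$ without ports.
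\end{definition}

\subsection{Problems captured by our programs}\label{sec:examples}

In Definition~\ref{def:local}, the cost $\alpha$ factors through a finite commutative monoid $M$. It is the quotient of $\bN^\Lambda$ in which $i$ and $i+p$ are identified in each coordinate for $i\geq p$. The \emph{type} of a vertex $v$ under a labeling $\lambda$ is the sum $\lambda(v)\in M$ of the labels at $v$. The type of an edge is its color together with its tuple of labels.

\begin{lemma}\label{lem:localprogram}
Every local parameter has a min-plus program with $|Q_k|=(2|M|^2)^k$.
\end{lemma}
\begin{proof}
A state gives each port $x$ two elements $\mathrm{in}_x,\mathrm{out}_x\in M$ and a bit $b_x$. A labeling $\lambda$ is compatible with the state if every vertex $v$ satisfies two conditions. First, at most one port at $v$ has bit $1$. Second, each port $x$ at $v$ has $\mathrm{out}_x=\lambda(v)+\sum_{y\neq x}\mathrm{in}_y$, where $y$ ranges over the ports at $v$. The table stores the minimum cost of a compatible labeling, where $v$ pays $\alpha(\lambda(v)+\sum_y\mathrm{in}_y)$ if none of its ports has bit $1$, and pays nothing otherwise.

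Tables add under disjoint union. To link ports $x,y$ at different vertices, minimize over their states subject to $\mathrm{in}_x=\mathrm{out}_y$, $\mathrm{in}_y=\mathrm{out}_x$ and $b_x+b_y=1$. Then both vertices see the sum that the merged vertex sees. The bits can be chosen exactly when the remaining ports of the two vertices have $j\leq1$ bits equal to $1$, and then the vertex cost is paid $1-j$ times, as required.
\end{proof}

The usual counting programs arise as follows. Fix a finite commutative monoid $M$. For a finite set $V$, let $A_V$ be the exterior algebra over the monoid algebra $R[M^V]$ with a fixed number of generators for each $v\in V$. A map $V\to V'$ induces a homomorphism $A_V\to A_{V'}$. For each color of arity $a$, fix an even element of $A_{[a]}$. It gives every edge $e$ of that color an element $\beta_e\in A_{V(G)}$, and these elements commute. Also fix a linear form $\varepsilon$ on $A_{[1]}$ that vanishes on odd monomials. To \emph{apply $\varepsilon$ at $v$}, write each monomial as its part at $v$ times the rest, and replace the first factor by its value. Let $Z(G)$ be the result of applying $\varepsilon$ to $\prod_e\beta_e$ at all vertices.

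\begin{lemma}\label{lem:algebra}
The parameter $Z$ has a finite-state counting program.
\end{lemma}
\begin{proof}
The table of a $k$-boundaried graph is the element of $A_{[k]}$ obtained by applying $\varepsilon$ only outside the boundary. Applying $\varepsilon$ at a vertex commutes with all operations that do not involve this vertex. So a gluing multiplies the images of the two tables and applies $\varepsilon$ at the blocks that leave the boundary. In the monomial basis, each constant of a gluing is zero or a signed product of at most $k$ values of $\varepsilon$. The sign is the parity of a number of inversions. Each coefficient of the product has $O(k)$ bits and is a sum of $2^{O(k)}$ terms, so space $O(k)$ suffices.
\end{proof}

With no exterior generators, $Z$ can be the polynomial that counts the labelings of a labeling problem according to their numbers of vertices and edges of each type. With two generators $\bar\xi_v,\xi_v$ per vertex, take
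\[
\beta_{uv}=1+(\bar\xi_u-\bar\xi_v)(\xi_u-\xi_v),\qquad \varepsilon(1)=x,\qquad\varepsilon(\bar\xi\xi)=1.
\]
The coefficient of $\prod_{v\in X}\bar\xi_v\xi_v$ in $\prod_e\beta_e$ is the principal minor on $X$ of the Laplacian $\mathsf L_G$, so $Z(G)=\det(\mathsf L_G+xI)$. By the matrix-tree theorem, its coefficient of $x^j$ counts the rooted spanning forests with $j$ trees. Combining the two constructions gives the determinant-based programs of Bodlaender et al.~\cite{BCKN}. For example, sum this determinant over the $2$-regular spanning subgraphs of a simple graph. The coefficient of $x$ is then $|V(G)|^2$ times the number of Hamiltonian cycles.

\section{Runs and Related Notions}\label{sec:runs}

In Sections~\ref{sec:runs}--\ref{sec:eval} we fix a single-exponential or finite-state counting program for $f$, with its values $c$ and $L$. We also fix a nonempty graph $G$ of size $n$ and the tour of an elimination forest of depth $d$. Let $m$ be a constant with $m!>2^{c(2m+1)}$, so that
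\begin{equation}\label{eq:m}
(m!)^L>|Q_{2mL}|.
\end{equation}

\subsection{A vanishing identity}

Introduce a variable $z_{h,v}$ for every half-edge $h$ and vertex $v$. The monomial $\prod_hz_{h,\eta(h)}$ stands for the graph with the vertices and edges of $G$ in which each half-edge $h$ is attached to $\eta(h)$. This graph has size $n$. We extend $f$ linearly to integer combinations of such monomials.

\begin{lemma}\label{lem:vanish}
Let $P=\prod_h\lambda_h$, where $\lambda_h$ is an integer linear form in the variables $z_{h,\cdot}$. Let $v_{a,i}$, for $a\in[L]$ and $i\in[m]$, be distinct vertices. Suppose that for all $a$ and all $i<j$, some factor $\lambda_h$ equals $z_{h,v_{a,j}}-z_{h,v_{a,i}}$. Then $f(P)=0$.
\end{lemma}
\begin{proof}
Add new vertices $y_{a,j}$. For each $a$ and $i<j$, replace one such factor by $z_{h,y_{a,j}}-z_{h,v_{a,i}}$. The result $P^*$ is a combination of graphs on the enlarged vertex set.

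For $\tau\in\Sym([m])^L$, give these graphs the boundary that lists the vertices $v_{a,i}$ and then the vertices $y_{a,\tau_a(i)}$, both in lexicographic order of $(a,i)$. Choose an expression for each graph, and let $T_\tau\in R^{Q_{2mL}}$ be the corresponding combination of tables. For $\sigma\in\Sym([m])^L$, consider the gluing with the empty graph that identifies position $(a,i)$ of the second list with position $(a,\sigma_a(i))$ of the first, and leaves an empty boundary. Composed with the output form, it gives a linear form $\ell_\sigma$ on $R^{Q_{2mL}}$.

Now $\ell_\sigma(T_\tau)$ is the value of $f$ on the result of substituting $v_{a,\sigma_a\tau_a^{-1}(j)}$ for each $y_{a,j}$ in $P^*$. If $\sigma=\tau$, this result is $P$. Otherwise some $\sigma_a\tau_a^{-1}$ maps some $j$ to an $i<j$, and the factor $z_{h,y_{a,j}}-z_{h,v_{a,i}}$ becomes zero. So the matrix $(\ell_\sigma(T_\tau))_{\sigma,\tau}$ is $f(P)$ times the identity matrix of order $(m!)^L$. Its rank over the fraction field of $R$ is at most $|Q_{2mL}|$. By~\eqref{eq:m}, $f(P)=0$.
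\end{proof}

For a program that is correct modulo a prime $p$, the same proof works over $R/pR$. The algorithms below then need no change, except that the output is reduced modulo $p$.

\subsection{Configurations and runs}

A \emph{configuration} at position $i$ declares some vertices of $S_i$ to be \emph{pivots}, and gives each $v\in S_i$ a \emph{counter} $\kappa(v)\in\bN$, subject to the following condition. List the pivots among the proper ancestors of $v$ from the root down, and cut the list into blocks of length $m$. Let $\nu(v)<m$ be the number of pivots left over after the full blocks. Call them $\rho_0(v),\dots,\rho_{\nu(v)-1}(v)$, and put $\rho_{\nu(v)}(v)=v$. We require $\kappa(v)\leq\nu(v)$ if $v$ is a pivot, and $\kappa(v)<\nu(v)$ otherwise. In particular, $\rho_{\kappa(v)}(v)$ is always a pivot.

A \emph{run} from position $i$ to position $j$ starts in a configuration and reads the letters $i+1,\dots,j$. It must be in a configuration after each letter. Its steps are as follows.
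\begin{itemize}
\item On $\mathsf{open}(v)$, it adds $v$ with counter $0$ and chooses whether $v$ is a pivot.
\item On $\mathsf{close}(v)$, it removes $v$. For a pivot, this is allowed only if $\kappa(v)=\nu(v)$.
\item On an edge, it handles the half-edges in order. Let $h$ be attached to $v$ in $G$, and let $a=\kappa(v)$. The run may \emph{stay}, with factor $z_{h,\rho_a(v)}$. If $a<\nu(v)$, it may instead \emph{advance}, which increases $\kappa(v)$ by one and has factor $z_{h,v}-z_{h,\rho_a(v)}$.
\end{itemize}
The \emph{weight} of the run is the product of its factors.

\begin{lemma}\label{lem:expand}
Let $P$ be the sum of the weights of the runs from $0$ to $N$ in which every configuration has fewer than $mL$ pivots. Then $f(P)=f(G)$.
\end{lemma}
\begin{proof}
First consider all runs from $0$ to $N$. In such a run, $v$ is a pivot exactly when its final counter is $\nu(v)$. So these runs correspond bijectively to the ways of choosing between staying and advancing, with the pivots determined from the roots down. Order the half-edges by the depth of their vertex, breaking ties by the order in which they are read. The options at a half-edge $h$ of $v$ depend only on the choices at earlier half-edges, and their factors always sum to $z_{h,v}$. Summing over the choices from the last half-edge to the first shows that the total weight is the monomial of $G$.

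Now suppose that a run has a configuration with at least $mL$ pivots. The first $mL$ of them form $L$ full blocks. If $v$ belongs to one of these blocks, then $\rho_0(v),\dots,\rho_{\nu(v)-1}(v)$ are the earlier members of its block. As $v$ is closed with counter $\nu(v)$, the weight has a factor $z_{h,v}-z_{h,\rho_a(v)}$ for every $a<\nu(v)$. By Lemma~\ref{lem:vanish}, $f$ vanishes on this weight.
\end{proof}

From now on, all configurations are required to have fewer than $mL$ pivots.

\subsection{Segments}

A \emph{segment} $I=(i,\gamma;j,\gamma')$ consists of positions $i<j$ and configurations $\gamma,\gamma'$ at these positions, with counters $\kappa,\kappa'$. On the set $Z(I)=S_i\cap S_j$, they must have the same pivots and satisfy $\kappa\leq\kappa'$. Its \emph{length} is $j-i$. A vertex $v\in Z(I)$ is \emph{idle} if it is not a pivot and $\kappa(v)=\kappa'(v)$. Let $U(I)$ and $B(I)$ be obtained from $S_i\cup\dots\cup S_j$ and $S_i\cup S_j$, respectively, by removing the idle vertices.

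A factor of a run mentions only a pivot and possibly a vertex that advances. So the weight of a run from $\gamma$ to $\gamma'$ mentions no idle vertex. We may therefore read it as a combination of graphs with vertex set $U(I)$ and boundary $B(I)$, whose edges are those among the letters $i+1,\dots,j$. Boundaries are ordered by a fixed order on $V(G)$. Let $\cP(I)$ be the sum of these combinations over all runs from $\gamma$ to $\gamma'$.

\begin{lemma}\label{lem:concat}
Let $I_1=(i,\gamma;p,\delta)$ and $I_2=(p,\delta;j,\gamma')$ be segments. Then $I=(i,\gamma;j,\gamma')$ is a segment. There is a gluing $*$, determined by $I_1$ and $I_2$, such that $\cP(I_1)*\cP(I_2)$ is the contribution to $\cP(I)$ of the runs that are in configuration $\delta$ at position $p$.
\end{lemma}
\begin{proof}
We have $Z(I)=Z(I_1)\cap Z(I_2)$, so $I$ is a segment. A vertex of $Z(I)$ is idle in $I$ if and only if it is idle in both parts. Every other vertex of $U(I)$ is opened or closed within one of the parts. Hence $U(I)=U(I_1)\cup U(I_2)$.

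A vertex of $U(I_1)\cap U(I_2)$ lies in $S_p$, and so in both boundaries. A vertex of $B(I)\cap S_i$ lies in $B(I_1)$ unless it is idle in $I_1$. In that case it lies in $S_p\cap U(I_2)\subseteq B(I_2)$. The same argument applies to $S_j$, so $B(I)\subseteq B(I_1)\cup B(I_2)$. The required gluing identifies the two copies of each common vertex and keeps $B(I)$ as the boundary.
\end{proof}

\section{Recursive Equalities}\label{sec:rec}

We now express $\cP(I)$ through smaller segments, where size is measured by a potential.

\subsection{Load and potential}

Fix a segment $I=(i,\gamma;j,\gamma')$ and put $Z=Z(I)$ and $\mu=m+2$. Its \emph{load}, \emph{potential} and \emph{scale} are
\begin{align*}
r=r(I)&=|S_i\setminus Z|+|S_j\setminus Z|+\sum_{v\in Z}(\kappa'(v)-\kappa(v)),\\
\Phi(I)&=r+(\mu+1)\bigl(d-|Z|+\lceil\log(j-i)\rceil\bigr),\\
t&=\max\{L,\lfloor r/(4\mu)\rfloor\}.
\end{align*}
Note that $0\leq r\leq\Phi(I)$, that $r=O(t)$, and that $|B(I)|\leq r+mL$. In the rest of this section, $I$ has length at least two. A segment $I'$ is \emph{smaller} than $I$ if it has length one or satisfies $\Phi(I')\leq\Phi(I)-t$.

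A position $p\in[i,j]$ is \emph{low} if $|S_p|\leq|Z|+t$. At least one position is low. Let $\lambda=\lceil\log(j-i)\rceil$. Cut $[i,j]$ into at most $2^t$ consecutive closed intervals, called \emph{cells}, of length at most $\max\{1,2^{\lambda-t}\}$. \emph{Mark} the positions $i$ and $j$, as well as the first and the last low position of each cell that has one. There are $O(2^t)$ marked positions.

A configuration at a marked position is \emph{consistent} if, on $Z$, it has the pivots of $\gamma$ and its counters lie between $\kappa$ and $\kappa'$. At the positions $i$ and $j$, only $\gamma$ and $\gamma'$ count as consistent. Each marked position has at most $2^r(2m)^t=2^{O(t)}$ consistent configurations. A \emph{piece} is a segment between consistent configurations at two marked positions.

\begin{lemma}\label{lem:pieces}
Let $I'$ be a piece from $p$ to $q$, and let $\Delta$ be the total increase of the counters of $Z$ in $I'$.
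\begin{enumerate}
\item We have $r(I')\leq r+\mu t$, and hence $|B(I')|=O(t)$.
\item If $p$ and $q$ are low, then $r(I')\leq\Delta+\mu t$.
\item If $p$ and $q$ are consecutive marked positions, then $I'$ is smaller than $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z'=Z(I')\supseteq Z$. If neither $p$ nor $q$ is low, then $I'=I$ and the first two claims are trivial. Otherwise $|Z'\setminus Z|\leq t$. Since all counters are less than $m$,
\[
r(I')\leq|S_p\setminus Z|+|S_q\setminus Z|+\Delta+mt.
\]
This gives the first two claims, because an end of $I'$ that is not low is the corresponding end of $I$.

For the third claim, assume $q-p\geq2$. If no position strictly between $p$ and $q$ is low, then all sets $S_p,\dots,S_q$ have at least $|Z|+t$ elements, so $|Z'|\geq|Z|+t$. Otherwise there is an unmarked low position between them. It lies between the first and the last low position of its cell, so $[p,q]$ is contained in that cell and $\lceil\log(q-p)\rceil\leq\lambda-t$. In both cases, the second summand of the potential drops by at least $(\mu+1)t$, while the load grows by at most $\mu t$.
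\end{proof}

\subsection{Light equality}

Call $I$ \emph{light} if $r<4\mu L$, in which case $t=L$. Let $i=p_0<\dots<p_s=j$ be the marked positions. By Lemma~\ref{lem:concat}, every piece $(i,\gamma;p_a,\delta)$ with $a\geq2$ satisfies
\begin{equation}\label{eq:light}
\cP(i,\gamma;p_a,\delta)=\sum_{\delta'}\cP(i,\gamma;p_{a-1},\delta')*\cP(p_{a-1},\delta';p_a,\delta).
\end{equation}
The sum ranges over the $\delta'$ for which both arguments are segments. All these $\delta'$ are consistent. By Lemma~\ref{lem:pieces}, the equalities~\eqref{eq:light} obtain $\cP(I)$ from smaller segments by $2^{O(L)}$ sums and gluings, all with boundaries of size $O(L)$.

\subsection{Heavy equality}

Call $I$ \emph{heavy} if $r\geq4\mu L$, in which case $\mu t\leq r/4$.

\begin{lemma}\label{lem:heavy}
If $I$ is heavy, then $\cP(I)$ is a sum of $2^{O(t)}$ products $\cP(I_1)*\dots*\cP(I_s)$, evaluated from left to right, where $s\leq5$ and each $I_a$ is smaller than $I$. All factors and partial products have boundaries of size $O(t)$.
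\end{lemma}
\begin{proof}
The \emph{progress} of a run at a position is the total increase of the counters of $Z$ since position $i$. It is nondecreasing and at most $r$. Let $p$ be the last marked position with progress at most $r/2$. Let $q$ be the next marked position, or $q=j$ if $p=j$. Let $u$ and $u'$ be the first and the last low position, which are both marked. Cut the run at $u,p,q,u'$ into at most five pieces.

Group the runs by $p$ and by their configurations at the cuts. There are $2^{O(t)}$ groups. The condition that defines $p$ depends only on the configurations at $p$ and $q$. So, by Lemma~\ref{lem:concat}, each group contributes the product over its pieces. The partial products also correspond to pieces, so Lemma~\ref{lem:pieces} bounds all boundaries.

A piece on $[i,u]$, $[p,q]$ or $[u',j]$ joins consecutive marked positions and is therefore smaller than $I$. Any other piece has two low ends and lies within $[i,p]$ or $[q,j]$. Its progress is thus at most $r/2$, and its load is at most $r/2+\mu t\leq3r/4\leq r-t$. The second summand of the potential never increases when we pass to a piece, so this piece is smaller as well.
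\end{proof}

\section{Evaluating the Program}\label{sec:eval}

\subsection{Polynomial space}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We define a vector $T(I)\in R^{Q_{|B(I)|}}$ for every segment. If $I$ has length one, then either $\cP(I)=0$, or $\cP(I)$ is a combination of $O(1)$ graphs with $O(L)$ vertices and at most one edge. We build each graph by adding its vertices one at a time and then its edge, and let $T(I)$ be the corresponding combination of tables. For longer segments we use~\eqref{eq:light} or Lemma~\ref{lem:heavy}, with each gluing replaced by the bilinear map of the program.

By induction and bilinearity, $T(I)$ is an integer combination of tables of expressions, and the same combination of the graphs they build is $\cP(I)$. For the segment $I_0$ from $0$ to $N$, Lemma~\ref{lem:expand} therefore shows that the output form sends $T(I_0)$ to $f(G)$. Every entry is a signed sum of $2^{n^{O(1)}}$ products of $n^{O(1)}$ constants, so all values that occur have polynomial length.

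The algorithm is a recursive procedure that returns one entry of $T(I)$. For a segment of length one, it computes the whole table in polynomial time. For a light segment, it fetches all entries of the required smaller segments and evaluates~\eqref{eq:light}. This stores $2^{O(L)}=n^{O(1)}$ entries. For a heavy segment, it enumerates the products of Lemma~\ref{lem:heavy}, and for each of them all choices of a state for every factor and partial product. Each choice contributes a product of at most five recursively computed entries and four constants. Only the current choice and a running sum are stored.

So a call of scale $t$ makes at most $2^{Ct}$ calls on smaller segments, for a constant $C$. Apart from its calls on segments of length at least two, it takes time $2^{O(t)}n^{O(1)}$ and polynomial space. By induction on the potential $\Phi$, its recursion tree contains at most $2^{(C+1)\Phi}$ calls on segments of length at least two. Indeed, there is only one such call if $t>\Phi$, and otherwise $1+2^{Ct}2^{(C+1)(\Phi-t)}\leq2^{(C+1)\Phi}$.

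Finally, $\Phi(I_0)=O(d+\log n)$, and every scale is at most $\max\{L,\Phi(I_0)\}$. The total time is thus $2^{O(d)}n^{O(1)}$. The recursion depth is $O(d+\log n)$, so the space is polynomial.
\end{proof}

\subsection{Logarithmic space}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Now $L=1$. We unfold the same recursion into a formula over $R$. A light call becomes a formula of constant size in entries of smaller segments and constants of the program. A call of length one becomes a formula of constant size in the constants. A heavy call of scale $t$ becomes a formula of depth $O(t)$: we index its summands by bit strings of length $O(t)$, give invalid strings the value zero, and add along a complete binary tree.

Along a branch, the scale of every call on a segment of length at least two, except the last one, is paid for by a drop of the potential. Hence the formula has depth $O(d+\log n)$.

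Given a path from the root, we follow it one call at a time and remember only the current segment and state. These take $O(d+\log n)$ bits, since a configuration has $O(1)$ bits per level of the forest. Loads, marked positions and pieces are computable from the tour in the same space. So is any requested bit of the description of a gluing, and therefore every constant of the program. The theorem follows from Lemma~\ref{lem:formula}.
\end{proof}

\section{Min-Plus Programs}\label{sec:minplus}

In Theorem~\ref{thm:minplus}, statement 4 implies statement 3 by Lemma~\ref{lem:localprogram}, and statement 3 implies statements 1 and 2. So fix an additive parameter $f$ and a program as in statement 1 or 2. We prove that $f$ is local.

There is an even constant $m$ such that, for every $n$, some positive integer $g=O(\log n)$ satisfies
\begin{equation}\label{eq:g}
|Q_{2mg}|^2<\bigl((m/2)!\bigr)^g.
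\end{equation}
For statement 1 take $g=\lceil\log(n+1)\rceil$, and for statement 2 take $g=1$. In both cases any sufficiently large $m$ works.

\subsection{Rewiring}

Let $\Omega$ be a set with at most $n$ elements. For $\sigma\in\Sym(\Omega)$, let $W_\sigma$ be the edgeless graph that has, for each $x\in\Omega$, one vertex with a left port $x$ and a right port $\sigma(x)$. A function $F\colon\Sym(\Omega)\to\Rinf$ is \emph{tabular} if $F(\sigma)=\min_s(T(W_\sigma)[s]+c_s)$ for some constants $c_s\in\Rinf$.

\begin{lemma}\label{lem:rewire}
Let $F$ be tabular with $F(\id)<\infty$. There are disjoint, possibly empty sets $\Omega_1,\dots,\Omega_m\subseteq\Omega$ that miss fewer than $mg$ elements, such that $F(\sigma)\leq F(\id)$ for all $\sigma\in\Alt(\Omega_1)\times\dots\times\Alt(\Omega_m)$.
\end{lemma}
\begin{proof}
Choose an inclusion-minimal finite set $\mathcal B$ of tabular functions such that every tabular function is a minimum of functions $\psi+c$ with $\psi\in\mathcal B$ and $c\in\mathbb R$. The empty minimum is $\infty$, so no member of $\mathcal B$ is identically $\infty$.

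Each $\psi\in\mathcal B$ is \emph{extremal}: if it is a minimum of finitely many tabular functions, then it equals one of them. Indeed, expand these functions over $\mathcal B$. Each resulting term $\psi+c$ has $c\geq0$, and those with $c>0$ can be dropped without changing the overall minimum. By the minimality of $\mathcal B$, one of the functions must contain the term $\psi+0$, and that function equals $\psi$.

Choose $\psi\in\mathcal B$ and $c$ such that $F\leq\psi+c$, with equality at $\id$. Put $\psi^\tau(\sigma)=\psi(\sigma\tau)$, and let $\Gamma$ be the group of all $\tau$ with $\psi^\tau=\psi$. For $\tau\in\Gamma$ we have $F(\tau)\leq\psi(\tau)+c=\psi(\id)+c=F(\id)$. It remains to find the alternating groups inside $\Gamma$.

Let $X\subseteq\Omega$ and $\tau\in\Sym(X)$. Then $W_{\sigma\tau}$ is obtained by a fixed proper linking from $W_\sigma$ and the graph $W_\tau$ on $X$. Hence
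\[
\psi^\tau=\min_{s\in Q_{2|X|}}\bigl(F_s+T(W_\tau)[s]\bigr)
\]
for tabular functions $F_s$ that do not depend on $\tau$. The same formula for arbitrary tabular functions shows that translation by $\tau$ permutes them, so $\psi^\tau$ is extremal. It therefore equals some $F_s$ plus a real constant. Two translates of $\psi$ that differ by a constant are equal, since they have the same finite minimum value. Thus
\begin{equation}\label{eq:orbit}
\text{the orbit of $\psi$ under $\Sym(X)$ has at most $|Q_{2|X|}|$ elements.}
\end{equation}

Join two elements of $\Omega$ if some $3$-cycle in $\Gamma$ moves both. A family of $3$-cycles with connected supports generates the alternating group on their union. So $\Gamma$ contains the alternating group of each connected component. Repeatedly remove $m$ elements that lie in distinct components. If this stops after fewer than $g$ rounds, then the remaining parts of the components are the sets we want. Otherwise we get disjoint $m$-sets $X_1,\dots,X_g$, none of which supports a $3$-cycle of $\Gamma$. We show that this is impossible.

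Let $\Gamma'=\Gamma\cap\prod_a\Sym(X_a)$. By~\eqref{eq:orbit}, its index in $\prod_a\Sym(X_a)$ is at most $|Q_{2mg}|$. Let $A_a$ be the group induced on $X_a$ by the elements of $\Gamma'$ that fix $X_1,\dots,X_{a-1}$ pointwise. Define $B_a$ in the same way using $X_{a+1},\dots,X_g$. Then $|\Gamma'|=\prod_a|A_a|=\prod_a|B_a|$, and so
\[
\prod_a[\Sym(X_a):A_a\cap B_a]\leq\prod_a[\Sym(X_a):A_a]\,[\Sym(X_a):B_a]\leq|Q_{2mg}|^2.
\]
By~\eqref{eq:g}, some $D=A_a\cap B_a$ has index less than $(m/2)!$.

We now follow Bochert~\cite{Bochert}. Let $Y\subseteq X_a$ be a largest set with $D\cap\Sym(Y)=\{\id\}$. The index of $D$ is at least $|Y|!$, so $|Y|<m/2$. Thus $X_a\setminus Y$ supports some $x\in D\setminus\{\id\}$. Let $p$ be a point moved by $x$. Then $Y\cup\{p\}$ supports some $y\in D\setminus\{\id\}$, which must move $p$. The supports of $x$ and $y$ meet exactly in $p$, so their commutator is a $3$-cycle. Lift $x$ to $\Gamma'$ as a member of $A_a$, and $y$ as a member of $B_a$. On each other set $X_b$, one of the two lifts is trivial. Their commutator is therefore a $3$-cycle of $\Gamma$ supported in $X_a$, a contradiction.
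\end{proof}

\subsection{Networks}

Let $\cD$ be the digraph with nodes $\bot$ and $(a,b)\in\{0,\dots,m\}\times[m]$. It has all arcs $\bot\to(0,b)$ and $(a,b)\to\bot$. It also has the arcs $(a,b)\to(a',b')$ with $a'\geq\max\{a,1\}$, which we call \emph{$a'$-arcs}.

A \emph{network} on a graph chooses, for every vertex, an ordering $h_1,\dots,h_j$ of its half-edges and a walk $\bot,u_0,\dots,u_j,\bot$ in $\cD$ with all $u_i\neq\bot$. The \emph{class} of $h_i$ is the first coordinate of $u_i$, so half-edges of class $a$ correspond to $a$-arcs. A \emph{tile} is an arc of $\cD$, or an edge color together with a tuple of classes. The \emph{census} $\pi(N)$ of a network $N$ counts how often each tile occurs. We write $f(N)$ for the value of $f$ on the underlying graph.

\begin{lemma}\label{lem:cover}
Every nonempty graph $G$ with $f(G)<\infty$ has a network $N$ such that $f(N')\leq tf(G)$ for every $t\in\bN$ and every network $N'$ with $\pi(N')=t\pi(N)$.
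\end{lemma}
\begin{proof}
Let $G^*=t^*G$ for a large integer $t^*$. We use the program for a value $n=O(t^*)$ that bounds the size of every graph below.

\emph{Classes of half-edges.} Let $\Omega$ be the set of half-edges of $G^*$. Let $E$ be the disjoint union of the edges of $G^*$, placed on new distinct endpoints with one port each. Let $E_\tau$ be $E$ linked to the left ports of $W_\tau$. For any edgeless graph $K'$ with port set $\Omega$, linking all ports of $E_\tau$ to those of $K'$ is proper. By the recurrences, the result has value
\begin{equation}\label{eq:twostage}
\min_s\bigl(T(K')[s]+F_s(\tau)\bigr),
\end{equation}
where the functions $F_s$ are tabular and do not depend on $K'$. Let $K$ be the edgeless graph on $V(G^*)$ with each port at the vertex of its half-edge. Then $K'=K$ and $\tau=\id$ give $G^*$. Fix a state $s$ attaining the minimum in this case, and apply Lemma~\ref{lem:rewire} to $F_s$. This gives each half-edge a class $a\in[m]$. The half-edges missed by the lemma are called \emph{exceptional} and get class $1$.

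\emph{Classes of gaps.} At each vertex, sort the half-edges $h_1,\dots,h_j$ by class. Replace the vertex by a chain of $j+2$ new vertices, of which the inner ones carry the ports $h_1,\dots,h_j$. A \emph{gap} is a pair of consecutive vertices of a chain. For each gap, put one more port on each of its two vertices. Let $\Omega'$ be the set of gaps. For $\sigma\in\Sym(\Omega')$, link these ports to $W_\sigma$, so that the first vertex of gap $x$ is merged with the second vertex of gap $\sigma(x)$. Call the result $K_\sigma$.

There is a tabular function $F'$ with $F'(\sigma)=T(K_\sigma)[s]$ whenever this linking is proper. It is proper for $\sigma=\id$, and $K_\id$ is isomorphic to $K$, so $F'(\id)=T(K)[s]$. Lemma~\ref{lem:rewire} applied to $F'$ gives each gap a class $b\in[m]$. Again, the missed gaps are exceptional and get class $1$. We assign to each gap the node $(a,b)$, where $a$ is the class of the preceding half-edge, or $0$ for the first gap. This defines a network on $G^*$, and the chain vertices are its occurrences of arcs.

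\emph{Choice of $N$.} A copy of $G$ is \emph{clean} if it has no exceptional half-edge or gap. All but $2mg=O(\log t^*)$ copies are clean, and $G$ has finitely many networks. So some network $N$ on $G$ occurs on arbitrarily many clean copies as $t^*$ grows.

Let $\pi(N')=t\pi(N)$, and choose $t^*$ such that $N$ occurs on at least $2t$ clean copies. Match the occurrences of each tile in $t$ of these copies with its occurrences in $N'$. This yields permutations of their half-edges and gaps that preserve classes and turn these copies into $N'$. Apply the same permutations to another $t$ copies, and fix everything else. The resulting $\tau$ and $\sigma$ are even on every class. The linking for $\sigma$ is proper, because it assembles the chains of a network. The rewired graph consists of two copies of the graph of $N'$ and $t^*-2t$ copies of $G$. By additivity and~\eqref{eq:twostage},
\[
2f(N')+(t^*-2t)f(G)\leq F'(\sigma)+F_s(\tau)\leq F'(\id)+F_s(\id)=t^*f(G).\qedhere
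\]
\end{proof}

\subsection{Prices}

For a set $\Theta$ of tiles, a \emph{$\Theta$-network} is a network that uses only tiles from $\Theta$. A vector $w\in\mathbb R^\Theta$ is \emph{sound} if $w\cdot\pi(N')\geq f(N')$ for all $\Theta$-networks $N'$.

\begin{lemma}\label{lem:price}
Let $G$ and $N$ be as in Lemma~\ref{lem:cover}, and let $\Theta$ be the set of tiles used by $N$. There is a sound $w\in\mathbb R^\Theta$ with $w\cdot\pi(N)=f(G)$.
\end{lemma}
\begin{proof}
Let $N'$ be a $\Theta$-network. For large $t$, the vector $t\pi(N)-\pi(N')$ is positive on all of $\Theta$. Its arc part is a circulation whose support is connected and contains $\bot$. Cutting an Euler tour at $\bot$ gives the walks of a set of vertices. For each $a$, the number of $a$-arcs equals the number of half-edges of class $a$ demanded by the edge tiles, since this linear equation holds for every census. So the edges can be attached, and the vector is the census of a network $N''$. Lemma~\ref{lem:cover} gives $f(N')+f(N'')\leq tf(G)$. In particular, $f(N')$ is finite.

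Consider the constraint $w\cdot\pi(N)\leq f(G)$ together with all soundness constraints. We may restrict $w$ to the span of the censuses of $\Theta$-networks. If finitely many constraints were infeasible, then Farkas' lemma, applied to these integral data, would give $\Theta$-networks $N_i$ and numbers $a_i,t\in\bN$ with
\[
\sum_ia_i\pi(N_i)=t\pi(N)\qquad\text{and}\qquad\sum_ia_if(N_i)>tf(G).
\]
The disjoint union of $a_i$ copies of each $N_i$ would contradict Lemma~\ref{lem:cover}. Moreover, the constraints for $N$, $N'$ and $N''$ bound $w\cdot\pi(N')$ from both sides. So finitely many constraints already define a compact set, and all constraints have a common solution.
\end{proof}

\begin{lemma}\label{lem:uniform}
There are $\Theta$ and $w\in\mathbb R^\Theta$ such that, for every graph $G$, the value $f(G)$ is the minimum of $w\cdot\pi(N)$ over the $\Theta$-networks $N$ on $G$.
\end{lemma}
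\begin{proof}
If no nonempty graph has finite value, take $\Theta=\emptyset$. Otherwise enumerate the nonempty graphs of finite value as $G_1,G_2,\dots$. Apply Lemma~\ref{lem:price} to $G_1\sqcup\dots\sqcup G_j$. We get a set $\Theta_j$, a sound vector $w_j$, and a $\Theta_j$-network $N_{j,i}$ on each $G_i$ with $i\leq j$. The inequalities $w_j\cdot\pi(N_{j,i})\geq f(G_i)$ sum to an equality, so each of them is an equality.

There are finitely many sets of tiles and finitely many networks on each $G_i$. Hence there are a set $\Theta$, networks $N_i$, and infinite sets $J_1\supseteq J_2\supseteq\cdots$ such that $\Theta_j=\Theta$ and $N_{j,i}=N_i$ for all $j\in J_i$. The vectors $(\pi(N_i),f(G_i))$ lie in a space of finite dimension, so they are spanned by the first $i_0$ of them for some $i_0$. Take $w=w_j$ with $j\in J_{i_0}$. The equation $w\cdot\pi(N_i)=f(G_i)$ holds for $i\leq i_0$, and by linearity for all $i$. Soundness gives the lower bound for all other $\Theta$-networks, and shows that graphs of infinite value have none.
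\end{proof}

\subsection{Wrapping up the characterization}

\begin{proof}[Proof of Theorem~\ref{thm:minplus}]
We turn $\Theta$ and $w$ from Lemma~\ref{lem:uniform} into a labeling problem. Only arcs in $\Theta$ are considered. A \emph{core} is a simple directed cycle through $\bot$, and a \emph{pump} is a simple directed cycle avoiding $\bot$. Since first coordinates never decrease, all arcs of a pump $C$ are $a$-arcs for a single $a=a(C)$. The walk of a vertex decomposes into a core and a multiset of pumps with connected union. Conversely, by Euler's theorem, any such core and pumps combine into a walk.

The labels are the classes $a\in[m]$ and the pumps. The label $C$ stands for the class $a(C)$. An edge costs the price $w$ of its tile, plus $w(C)/|C|$ for each of its half-edges labeled by a pump $C$. It costs $\infty$ if the tile is not in $\Theta$. A vertex costs $\infty$ unless every pump label $C$ occurs at it a multiple of $|C|$ times. In that case, it costs the minimum price of a core that has as many $a$-arcs as the vertex has labels $a$, for every $a$, and whose union with the occurring pumps is connected.

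This vertex cost is infinite when a label $a$ occurs more often than $\cD$ has nodes. It depends on the number of labels $C$ only through its residue modulo $|C|$ and whether it is zero. So it satisfies Definition~\ref{def:local}. Decomposing the walks turns a $\Theta$-network into a labeling of no larger cost. Combining cores and pumps turns a labeling of finite cost into a $\Theta$-network of the same cost. Hence $f$ is local.

It remains to give the algorithm, where we must take care because the costs may be irrational. For a labeling $\lambda$ of finite cost, let $\chi(\lambda)$ be the integer vector that counts its vertices and edges of each type. The cost is a linear function of $\chi(\lambda)$. Let $U$ be the rational span of the vectors $\chi(\lambda)$ of all optimal labelings of all graphs of finite value. The cost is an integer on these vectors, so on $U$ it agrees with a rational linear form $\ell$. Therefore
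\[
f(G)=\min\{\ell(\chi(\lambda)):\lambda\text{ is a labeling of $G$ of finite cost and }\chi(\lambda)\in U\}.
\]
Both $U$ and $\ell$ have finite descriptions, which we build into the algorithm. By Lemma~\ref{lem:algebra} and Theorem~\ref{thm:log}, the polynomial $\sum_\lambda x^{\chi(\lambda)}$ is computable in space $O(d+\log n)$. Scanning its polynomially many monomials gives $f(G)$.
\end{proof}

\section{Relations to Logics}\label{sec:logic}

The logic $\NEO$ of~\cite{BCS} quantifies existentially over vertex sets and edge sets. It compares and measures terms built from Boolean operations and the operators
\[
N^\sigma(X,Y)=\{v:|\{u\in X:uv\in Y\}|\in\sigma\},
\]
where $\sigma\subseteq\bN$ is ultimately periodic. The extension $\NEO\ACK$ adds acyclicity, connectivity and clique constraints.

The \emph{incidence graph} of $G$ has a vertex for every vertex of $G$ and a colored vertex for every edge of $G$. It has an edge for every half-edge, colored by its position. It is simple if $G$ is loopless, that is, if no edge repeats an endpoint. Its treedepth exceeds that of $G$ by at most one.

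\begin{corollary}
Let an additive graph property have a Boolean program with tables of size $2^{O(k)}n^{O(1)}$ or $2^{o(k\log k)}$. Then there is a $\NEO$ sentence that holds in the incidence graph of a loopless graph $G$ exactly when $G$ has the property.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:minplus}, the property says that some labeling has finite cost. Quantify over a partition $(Y_a)_{a\in\Lambda}$ of the edges of the incidence graph, and let $\mathtt V$ denote its vertex set. The set of vertices of $G$ of a given type is a Boolean combination of colors and sets $N^\sigma(\mathtt V,Y_a)$. The set of edges of $G$ of a given type is an intersection of a color with sets $N^{\{1\}}(\mathtt V,Y_a\cap\mathtt P_i)$, where $\mathtt P_i$ is the color of position $i$. The sentence states that these sets are empty for all types of infinite cost.
\end{proof}

Conversely, the logic-based meta-theorem is an instance of Theorem~\ref{thm:log}.

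\begin{corollary}
Every fixed $\NEO\ACK$ sentence can be checked on simple graphs in deterministic space $O(d+\log n)$, given an elimination forest of depth $d$.
\end{corollary}
\begin{proof}
As in~\cite[Sections 4.2 and 8.2]{BCS}, we name every term by a set variable, pass to disjunctive normal form, and eliminate negated connectivity and acyclicity constraints. It then suffices to treat one conjunction.

Add a unary edge at every vertex. Encode an interpretation of the variables by labeling each half-edge with its position and with the colors and memberships of its edge and of that edge's endpoints. That the labels at a vertex agree about this vertex is a condition on its type. With a suitable monoid $M$, the numbers of vertices and edges of each type determine the truth of all set equalities and size measurements. They also determine the numbers of vertices and edges of each constrained subgraph, and hence the truth of the clique constraints.

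Form the polynomial that counts interpretations by these numbers. For each subgraph $H$ required to be connected or acyclic, weight each interpretation by $\det(\mathsf L_H+x_HI)$, using a separate variable $x_H$ and a separate pair of exterior generators. By Section~\ref{sec:examples}, the resulting polynomial has a finite-state program, and its coefficients are nonnegative. The power $x_H^j$ occurs in the weight exactly when $H$ has a spanning forest with $j$ trees. So a nonempty $H$ is connected exactly when $j=1$ occurs, and $H$ is acyclic exactly when $j=|V(H)|-|E(H)|$ occurs. We compute the polynomial by Theorem~\ref{thm:log} and search for a monomial that meets all conditions.
\end{proof}

\section{Conclusions}\label{sec:concl}

For counting programs, and for min-plus programs on additive problems, single-exponential table size implies single-exponential time and polynomial space on elimination forests. Several questions remain.

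First, our proofs identify boundary vertices, or place several ports on one vertex. We do not know whether the theorems hold for programs that provide only the introduce, forget and join operations of a nice tree decomposition.

Second, Lemma~\ref{lem:rewire} does not use additivity, but the rest of Section~\ref{sec:minplus} does. A characterization of the non-additive problems with single-exponential Boolean programs would have to account for the exceptional wires and for the signs of permutations.

Third, our simulation greatly increases the base of the exponential. Can a counting program with $c^k$ states be evaluated in time $c^{O(d)}n^{O(1)}$ and polynomial space, with an absolute constant in front of $d$?

Finally, formal variables handle only polynomially bounded weights. It would be interesting to have a general theorem for optimization problems whose weights are given in binary.

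\end{document}
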